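# Homogenization of manifold-valued energies of linear growth: random media and the role of the recession function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babadjian and Millot homogenized periodic energies of linear growth on maps into a smooth compact manifold, assuming that the integrand approaches its recession function at a power rate. We prove almost sure homogenization in $BV$ for stationary random integrands $f(x/\varepsilon,u,\nabla u)$ and $C^1$ targets, with a first-moment condition in place of the rate. For periodic convex integrands and compact targets no condition at infinity is needed, but the surface cell formula has to be changed. Two counterexamples on $\mathbb S^2$ show that, without a condition at infinity, homogenization can fail for periodic nonconvex integrands and for random convex ones.

## 1. Introduction

### 1.1 Known results

Babadjian and Millot [BM] studied $\int_\Omega f(x/\varepsilon,\nabla u)\,dx$ for maps into a smooth, compact, connected manifold without boundary. They assumed that $f$ is periodic in $y$ (H1), has linear growth and coercivity (H2), is Lipschitz in $\xi$ (H3), and satisfies
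$$|f(y,\xi)-f^\infty(y,\xi)|\le C(1+|\xi|^{1-q})\quad\text{for some }q\in(0,1).\tag{H4}$$
They identified the $\Gamma$-limit on $BV$ as a sum of bulk, Cantor and jump terms. The thin-film version of Lussardi, Torricelli and Zappale [LTZ] keeps these four hypotheses.

Bach and Ruf [BR] proved stochastic homogenization for closed $C^1$ targets and integrands of $p$-growth, in the Sobolev setting. For unconstrained maps and bulk integrands independent of $u$, stochastic homogenization in $BV$ is treated by Cagnetti, Dal Maso, Scardia and Zeppieri [CDSZ], who allow surface terms and assume a power rate, and by Ruf and Zeppieri [RZ], who allow degenerate weights. To my knowledge, neither the random constrained problem in $BV$ nor the need for (H4) has been settled.

### 1.2 Setting

Let $M\subset\mathbb R^d$ be a closed set which is a $C^1$ submanifold without boundary. We assume:

**(M)** Any $a,b\in M$ are joined in $M$ by a path of length at most $L_M|a-b|$.

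This holds for every compact connected $C^1$ submanifold, and also for $\mathbb R^d$. Let $T_s$ be the tangent space at $s$, and let $P_s$ be the orthogonal projection onto it, acting on matrices column by column.

Let $(\Xi,\mathcal T,\mathbb P)$ be a complete probability space with a measure-preserving action $(\tau_z)_{z\in\mathbb Z^N}$. The integrand $f(\omega,y,s,\xi)$ is defined for $y\in\mathbb R^N$, $s\in M$, $\xi\in T_s^N$. It is measurable for the product of $\mathcal T$, the Lebesgue sets in $y$, and the Borel sets in $(s,\xi)$. We assume:

**(A1)** $f(\omega,y+z,s,\xi)=f(\tau_z\omega,y,s,\xi)$ for $z\in\mathbb Z^N$.

**(A2)** $\alpha|\xi|\le f\le\beta(1+|\xi|)$, with $0<\alpha\le\beta$.

**(A3)** On each compact subset of $M$ there is a modulus of continuity $\varpi$ such that
$$|f(\omega,y,s',\xi)-f(\omega,y,s,P_s\xi)|\le\varpi(|s-s'|)(1+|\xi|)\qquad(\xi\in T_{s'}^N).$$

Conditions (M) and (A1)–(A3) are assumed throughout. No continuity in $\xi$ is required. The periodic case is the one in which $\Xi$ is a point. We usually suppress $\omega$.

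For a bounded open set $\Omega\subset\mathbb R^N$, put
$$F_\varepsilon(u)=\int_\Omega f(x/\varepsilon,u,\nabla u)\,dx\quad\text{on }W^{1,1}(\Omega;M),$$
and $F_\varepsilon=+\infty$ on the rest of $L^1(\Omega;\mathbb R^d)$. All $\Gamma$-limits are taken in $L^1$.

Let $Q_0=(-\frac12,\frac12)^N$, and let $Q_\nu$ be a rotated copy with a face normal to $\nu$. Let $\mathcal A_t(a,b,\nu)$ be the set of $v\in W^{1,1}(tQ_\nu;M)$ with trace $a$ where $y\cdot\nu>0$ and trace $b$ where $y\cdot\nu<0$. The cell formulas are
$$f_{\rm hom}(s,\xi)=\lim_{t\to\infty}t^{-N}\inf_{\psi\in W^{1,1}_0(tQ_0;T_s)}\int_{tQ_0}f(y,s,\xi+\nabla\psi)\,dy,\tag{1}$$
$$\vartheta_{\rm hom}(a,b,\nu)=\lim_{t\to\infty}t^{1-N}\inf_{v\in\mathcal A_t(a,b,\nu)}\int_{tQ_\nu}f^\infty(y,v,\nabla v)\,dy,\tag{2}$$
$$\vartheta_0(a,b,\nu)=\lim_{t\to\infty}t^{1-N}\lim_{\lambda\downarrow0}\ \inf_{v\in\mathcal A_t(a,b,\nu)}\int_{tQ_\nu}\lambda f(y,v,\nabla v/\lambda)\,dy.\tag{3}$$
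For $A$ of rank one, put $f^\infty_{\rm hom}(s,A)=\lim_{t\to\infty}f_{\rm hom}(s,tA)/t$. Given a Borel surface density $\vartheta$, possibly depending on $x$, define
$$F^\vartheta(u)=\int_\Omega f_{\rm hom}(u,\nabla u)\,dx+\int_\Omega f_{\rm hom}^\infty\Big(\tilde u,\frac{dD^cu}{d|D^cu|}\Big)d|D^cu|+\int_{J_u}\vartheta(x,u^+,u^-,\nu_u)\,d\mathcal H^{N-1}$$
on $BV(\Omega;M)$, and $F^\vartheta=+\infty$ otherwise.

### 1.3 New results

Our replacement for (H4) is the following.

**(R)** The limit $f^\infty(\omega,y,s,\xi)=\lim_{t\to\infty}f(\omega,y,s,t\xi)/t$ exists. For each $\delta>0$ there is a stationary function $R_\delta(\omega,y)\ge0$ such that
$$|f-f^\infty|\le\delta|\xi|+R_\delta(\omega,y),\qquad \mathbb E\int_{Q_0}R_\delta\,dy<\infty.$$

**Theorem A (random media).** *Assume (R). Almost surely, the limits (1) and (2) exist for all arguments and are continuous, (2) does not depend on the choice of $Q_\nu$, and $F_\varepsilon$ $\Gamma$-converges to $F^{\vartheta_{\rm hom}}$ for every $\Omega$. If the action is ergodic, the densities are deterministic.*

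This contains the theorem of [BM]. Indeed, (H3) implies (A3) and allows Lipschitz test functions in (1), and (H4) implies (R) with constant $R_\delta$. Even for periodic integrands (R) is strictly weaker than (H4), as the integrand $|\xi|+|\xi|/\log(e+|\xi|)$ shows.

**Theorem B (periodic convex integrands).** *Let $M$ be compact, and let $f$ be periodic in $y$ and convex in $\xi$. With no further hypothesis, the limits (1) and (3) exist and $F_\varepsilon$ $\Gamma$-converges to $F^{\vartheta_0}$.*

Formula (2) is false in this generality; see Remark 10.

**Theorem C (no condition at infinity).** *Almost surely the limit (1) exists, and every sequence $\varepsilon_k\to0$ has a subsequence along which $F_{\varepsilon_k}$ $\Gamma$-converges to $F^\vartheta$ for every $\Omega$, for some Borel function $\vartheta(x,a,b,\nu)$. Thus only the jump term can depend on the subsequence.*

**Theorem D (sharpness).** *Let $N=2$, $M=\mathbb S^2$ and $\Omega=Q_0$.*

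1. *There is an integrand $f(y,\xi)$ satisfying (H1)–(H3) for which $F_\varepsilon$ does not $\Gamma$-converge.*
2. *There is an ergodic integrand, convex in $\xi$, for which $F_\varepsilon$ almost surely does not $\Gamma$-converge, although $|f-f^\infty|\le R$ with $R$ stationary and $\mathbb P(R(\cdot,y)>t)\le C/t$.*

So (H4) cannot simply be deleted from [BM]. Neither convexity nor periodicity can be deleted from Theorem B. In (R), the space $L^1$ cannot be replaced by weak $L^1$.

### 1.4 Tools

A *box* is an open rectangular box of any orientation. We use standard $BV$ theory [AFP], including the continuity of traces under strict convergence and Alberti's theorem that $dD^cu/d|D^cu|$ has rank one.

For $u\in BV(\Omega;M)$, the values $\tilde u,u^\pm$ lie in $M$, and the columns of $\nabla u$ and $dD^cu/d|D^cu|$ are tangent to $M$. For the latter, apply the chain rule to countably many $C^1_c$ functions that vanish on $M$ and whose gradients span every normal space.

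We also use three classical results.

* **Differentiation** [ADM, Proposition 2.2]. For Radon measures $\mu\ge0$ and $\mu'$, outside a $\mu$-null set, $\mu'(x+rK)/\mu(x+rK)\to\frac{d\mu'}{d\mu}(x)$ as $r\to0$ for every bounded open convex set $K\ni0$.
* **Morse's covering theorem** [FL, Chapter 1]. If $\mu$-almost every point is the centre of arbitrarily small members of a family of closed boxes of bounded eccentricity, then a countable disjoint subfamily covers $\mu$-almost everything.
* **Ergodic theorems** [AK; K, Chapter 6]. If $X(I)\ge0$ is an integrable stationary subadditive process on the half-open integer boxes of $\mathbb R^l$, then $(2n)^{-l}X([-n,n)^l)$ converges almost surely. If $R\ge0$ is stationary with $\mathbb E\int_{Q_0}R<\infty$, then almost surely $\int_QR(x/\varepsilon)\,dx\to|Q|\bar R$ for every box $Q$. Here $\bar R$ is the conditional expectation of $\int_{Q_0}R$ on the invariant sets.

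Several ideas are borrowed. Recovering an energy from Dirichlet problems, with flat boxes at Cantor points, is the global method of [BFM]; see also [AM]. Subadditive processes were brought into homogenization in [DMM], and our surface process follows [ACR, CDSZ]. The weak-$L^1$ estimate for nearly conformal gradients in Section 7 is used in the spirit of [Mü].

## 2. Cutting and pasting

In this section $g(x,s,\xi)$ is any measurable integrand satisfying (A2). For a bounded open set $U$, let $BV_0(U)$ consist of those $z\in BV(\mathbb R^N;\mathbb R^d)$ that vanish outside $U$ and satisfy $|Dz|(\mathbb R^N\setminus U)=0$. On a box this means zero trace.

**Lemma 1.** *There is $C_1=C_1(N,d,L_M)\ge1$ with the following property. For $w\in BV(U;M)$ and $\theta>0$ there is $\hat w\in W^{1,1}(U;M)$ such that*
$$\hat w-w\in BV_0(U),\qquad\int_U|\nabla\hat w|\le C_1|Dw|(U),\qquad\|\hat w-w\|_{L^1}\le C_1\theta|Dw|(U).$$

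*Proof.* Decompose $U$ into a locally finite family of dyadic cubes $Q$ with sides $\ell_Q\le\min\{\theta,\operatorname{dist}(Q,U^c)\}$. Let $s_Q\in M$ be a point nearest to the mean $w_Q$. Since $|s_Q-w_Q|\le|w-w_Q|$ almost everywhere, the Poincaré and trace inequalities give
$$\ell_Q^{-1}\|w-s_Q\|_{L^1(Q)}+\|w-s_Q\|_{L^1(\partial Q)}\le C|Dw|(Q).$$
Let $\Sigma$ range over the $(N-1)$-dimensional intersections $\overline Q\cap\overline{Q'}$. Comparing $s_Q$ and $s_{Q'}$ with the two traces of $w$ on $\Sigma$ gives
$$\sum_\Sigma|s_Q-s_{Q'}|\,\mathcal H^{N-1}(\Sigma)\le C|Dw|(U).$$

Let $\nu$ be the unit normal to $\Sigma$ pointing into $Q'$. For $x'\in\Sigma$ put
$$r(x')=\tfrac14\min\{\operatorname{dist}(x',\partial\Sigma),\ell_Q,\ell_{Q'}\},$$
where $\partial\Sigma$ is the relative boundary, empty if $N=1$. The sets $D_\Sigma=\{x'+t\nu:x'\in\Sigma,\ |t|<r(x')\}$ are disjoint. Indeed, for $t\ne0$, the point $x'$ is the unique nearest boundary point of the cube containing $x'+t\nu$.

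Choose a constant-speed path $\gamma:[-1,1]\to M$ from $s_Q$ to $s_{Q'}$ as in (M). Put $\hat w=\gamma(t/r(x'))$ on $D_\Sigma$, and $\hat w=s_Q$ on the rest of each cube $Q$. On $D_\Sigma$ we have $|\nabla\hat w|\le L_M|s_Q-s_{Q'}|/r(x')$. Integrating and summing,
$$\int_U|\nabla\hat w|+\sum_Q\ell_Q^{-1}\|\hat w-w\|_{L^1(Q)}\le C|Dw|(U).$$
The map $\hat w$ is locally Lipschitz off the relatively closed, $\mathcal H^{N-1}$-null set $\bigcup\partial\Sigma$. Hence it belongs to $W^{1,1}$.

Finally, $z=\hat w-w$ satisfies $\int_U|z|/\operatorname{dist}(\cdot,U^c)<\infty$. With $\zeta_j=\min\{1,(j\operatorname{dist}(\cdot,U^c)-1)_+\}$, the compactly supported functions $\zeta_jz$ therefore converge to $z$ in $BV$ norm. Thus $z\in BV_0(U)$. ∎

Put $C_0=\beta C_1$ and
$$G(w,E)=\int_Eg(x,w,\nabla w)\,dx+C_0|D^sw|(E).$$

**Lemma 2.** *Let $A$ be bounded and open, $w\in BV(A;M)$, and $\delta>0$. There is $v\in W^{1,1}(A;M)$ with $v-w\in BV_0(A)$, $\|v-w\|_{L^1}\le\delta$, and $G(v,A)\le G(w,A)+\delta$.*

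*Proof.* Choose an open set $U\subset A$ that carries $D^sw$ and has $|U|+\int_U|\nabla w|$ small. Replace $w$ in $U$ by the map of Lemma 1. The resulting map $v$ has no singular derivative, and
$$G(v,U)\le\beta|U|+C_0\int_U|\nabla w|+C_0|D^sw|(A).\qquad∎$$

For a box $Q$, define
$$m[g](w,Q)=\inf\{G(v,Q):v\in BV(Q;M),\ v=w\text{ on }\partial Q\}.$$
Boundary values are always inner traces. By Lemma 2 the infimum may be restricted to $W^{1,1}(Q;M)$.

**Lemma 3.** *The function $n=m[g]$ has the following properties, with $\beta'=\beta$. For any finite, possibly empty, family of disjoint boxes $Q_i\subset Q$, with $E=Q\setminus\bigcup Q_i$,*
$$0\le n(w,Q)\le\sum_in(w,Q_i)+\beta'|E|+C_0|Dw|(E).\tag{S}$$
*Moreover,*
$$|n(w,Q)-n(w',Q)|\le C_0\|w-w'\|_{L^1(\partial Q)}.\tag{T}$$
*If $g\le\beta|\xi|$, one may take $\beta'=0$.*

*Proof.* For (S), paste competitors on the $Q_i$ into $w$.

For (T), let $v$ compete for $w'$, and let $Q_\theta$ be the concentric copy of $Q$ scaled by $\theta<1$. The map equal to $v$ in $Q_\theta$ and to $w$ outside competes for $w$. Its energy is at most
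$$G(v,Q)+G(w,Q\setminus Q_\theta)+C_0\|v-w\|_{L^1(\partial Q_\theta)}.$$
As $\theta\uparrow1$, the second term vanishes. The dilates of $v-w$ converge strictly, so the last norm tends to $\|w'-w\|_{L^1(\partial Q)}$. ∎

For $p=(x,\rho,a,b,O)$ with $O\in O(N)$, put $Q_p=x+\rho OQ_0$. Let $u_p(y)$ equal $a$ where $(y-x)\cdot Oe_N>0$, and $b$ elsewhere. For any $n$ satisfying (S) and (T), set
$$\sigma[n](p)=\rho^{1-N}n(u_p,Q_p)\le\beta'\rho+C_0|a-b|.$$

Suppose that $Q_{p'}\subset Q_p$, and that $|x-x'|/\rho$, $1-\rho'/\rho$, $|a-a'|$, $|b-b'|$ and $|O-O'|$ are all at most $\eta\le\eta_0(N)$. Then
$$\sigma[n](p)\le\sigma[n](p')+C(1+|a-b|+\beta'\rho)\,\eta.\tag{4}$$
To see this, apply (S) and then (T). The set $Q_p\setminus Q_{p'}$ has volume at most $C\eta\rho^N$, and it meets the jump plane in area at most $C\eta\rho^{N-1}$. The part of $\partial Q_{p'}$ between the two jump planes also has area at most $C\eta\rho^{N-1}$.

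## 3. Freezing the target

Write $m_\varepsilon=m[f(\cdot/\varepsilon,\cdot,\cdot)]$ and $\sigma_\varepsilon=\sigma[m_\varepsilon]$. For $s\in M$, let $m^s_\varepsilon$ be the corresponding infimum for the linear target $T_s$ and the integrand $(x,\xi)\mapsto f(x/\varepsilon,s,\xi)$. Section 2 applies to $m_\varepsilon^s$. Its value is unchanged when a constant is added to the datum.

Fix $s$ and put $\pi(c)=P_s(c-s)$. There are $r_0>0$ and a $C^1$ map $\phi:T_s\cap B(0,r_0)\to M$ such that
$$\phi(0)=s,\qquad\operatorname{Lip}\phi\le2,\qquad\pi\circ\phi=\mathrm{id},\qquad\phi\circ\pi=\mathrm{id}\ \text{ on }M\cap B(s,r_0).$$
We have
$$|a-\phi(\pi(c))|\le4|a-c|\qquad\text{for }a\in M,\ |c-s|<r_0/2.\tag{5}$$
If $|a-s|<r_0$, this follows from $a=\phi(\pi(a))$. Otherwise it follows from $|c-s|\le|a-c|$.

**Lemma 4.** *Given $s\in M$ and $\delta>0$, there is $\eta>0$ such that*
$$|m_\varepsilon(\phi\circ\ell,Q)-m^s_\varepsilon(\ell,Q)|\le\delta\big(|Q|+|D\ell|(Q)\big)$$
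*for every $\varepsilon>0$, every box $Q$ of diameter at most $\eta$, and every $\ell\in BV(Q;T_s)$ with $\|\ell\|_\infty\le\eta$.*

*Proof.* Put $V=|Q|+|D\ell|(Q)$. Both infima are at most $2C_0V$. It therefore suffices to consider Sobolev competitors with $\int|\nabla v|\le CV$.

We use De Giorgi's averaging argument. Fix $r<r_0$ and $J\in\mathbb N$. For $1\le j\le J$ put $r_j=2^{-j}r$ and
$$\Theta_j(z)=\min\{1,(2-|z|/r_j)_+\}\,z.$$
These maps are $3$-Lipschitz and bounded by $r_j$. Let $\eta\le r_J/4$.

If $v$ competes for $m_\varepsilon(\phi\circ\ell,Q)$, then $v_j=P_s\Theta_j(v-s)$ competes for $m_\varepsilon^s(\ell,Q)$. Where $|v-s|\le r_j$ we have $\nabla v_j=P_s\nabla v$. Thus (A2) and (A3) show that the energy increases by at most
$$C\varpi(r)V+\beta\,|\{|v-s|>r_J\}|+3\beta\int_{\{r_j<|v-s|\le2r_j\}}|\nabla v|.$$
On the set in the second term, $|v-\phi\circ\ell|\ge r_J/2$. By Poincaré's inequality in $BV_0(Q)$, this set has measure at most $C\eta V/r_J$. For some $j$ the third term is at most $CV/J$. The total increase is at most
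$$C\big(\varpi(r)+J^{-1}+\eta/r_J\big)V.$$

Conversely, if $v$ competes for $m^s_\varepsilon(\ell,Q)$, use $v_j=\phi(\Theta_j(v))$. Where $|v|\le r_j$ we have $|v_j-s|\le r$, $P_s\nabla v_j=\nabla v$ and $|\nabla v_j|\le2|\nabla v|$. The same estimate follows. Now choose $r$, $J$ and $\eta$, in that order. ∎

## 4. The cell formulas

The infima $m_\varepsilon$, $m^s_\varepsilon$ and, under (R), $m[f^\infty]$ are measurable in $\omega$. Indeed, the Sobolev competitors form a Polish space. The energy is jointly measurable in $(\omega,v)$, by a monotone class argument starting from integrands that are bounded and continuous in $(s,\xi)$. The measurable projection theorem then applies, since $\mathbb P$ is complete.

The next lemma passes from cubes centred at the origin to arbitrary centres.

**Lemma 5.** *Let $X(y,t)$, for $y\in\mathbb R^N$ and $t>0$, be random variables with $X(y+z,t)=X(y,t)\circ\tau_z$ for $z\in\mathbb Z^N$. Suppose that, for $0<\eta\le\eta_0$,*
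$$X(y,t)\le X(y',t')+C\eta\quad\text{whenever }(1-\eta)t\le t'\le t,\ \ |y-y'|\le\tfrac12(t-t').\tag{6}$$
*Suppose also that, for some $\kappa>0$, $X(0,\kappa n)$ converges almost surely to a finite limit $X_\infty$ as $n\to\infty$. Then $X_\infty$ is invariant, and almost surely $X(x/\varepsilon,\rho/\varepsilon)\to X_\infty$ for all $x\in\mathbb R^N$ and $\rho>0$.*

*Proof.* For fixed $y$, use (6) to compare $X(y,t)$ with $X(0,t')$ and $X(0,t'')$, where $t'<t<t''$ lie in $\kappa\mathbb N$ at bounded distance from $t$. This gives $X(y,t)\to X_\infty$. In particular $X_\infty$ is invariant.

For small rational $\eta$ let $B_j=\{\sup_{n\ge j}|X(0,\kappa n)-X_\infty|>\eta\}$. These events decrease to a null set. Apply the additive ergodic theorem to $R_j(\omega,y)=\mathbf 1_{B_j}(\tau_{\lfloor y\rfloor}\omega)$. Almost surely $\bar R_j<1$ for some $j$.

Fix such $\omega$ and $j$, and put $y=x/\varepsilon$ and $t=\rho/\varepsilon$. For all small $\varepsilon$ there is then $z\in\mathbb Z^N$ with $|z-y|\le\eta t/4$ and $\tau_z\omega\notin B_j$. Choose $t'<t<t''$ in $\kappa\mathbb N$, each at distance between $\eta t/2$ and $\eta t$ from $t$. By (6),
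$$X(z,t'')-C\eta\le X(y,t)\le X(z,t')+C\eta.$$
For small $\varepsilon$, both $X(z,t')$ and $X(z,t'')$ are within $\eta$ of $X_\infty(\omega)$. Let $\eta\to0$. ∎

**Proposition 6.** *Almost surely, for all $s\in M$, all $\xi\in T_s^N$ and all boxes $Q$,*
$$m^s_\varepsilon(\xi x,Q)\to|Q|f_{\rm hom}(s,\xi).\tag{7}$$
*The function $f_{\rm hom}$ is invariant and continuous. In $\xi$ it is rank-one convex, and Lipschitz uniformly in $s$.*

*Proof.* Fix $(s,\xi)$. By (S), $I\mapsto m_1^s(\xi x,\operatorname{int}I)$ is a subadditive process, and $X(y,t)=t^{-N}m_1^s(\xi x,y+tQ_0)$ satisfies (6). Also $m_\varepsilon^s(\xi x,Q)=\varepsilon^Nm_1^s(\xi x,Q/\varepsilon)$. Lemma 5 gives (7), almost surely, for all axis-parallel cubes.

For a cube $Q$, (T) shows that $|Q|^{-1}m^s_\varepsilon(\xi x,Q)$ is Lipschitz in $\xi$, uniformly in all parameters. For $s'$ near $s$, the map $P_s:T_{s'}\to T_s$ is an isomorphism whose inverse has norm at most $2$. Transporting competitors by it, (A3) gives
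$$|m_\varepsilon^{s'}(\xi x,Q)-m^s_\varepsilon(P_s\xi x,Q)|\le C\varpi(|s-s'|)(1+|\xi|)|Q|.$$
Convergence on a countable dense set of pairs $(s,\xi)$ therefore implies convergence for all pairs, with a continuous limit.

Now let $Q$ be any box. Enclose it in an axis-parallel cube $K$, and divide $K$ into small equal cubes. Applying (S) in $Q$ to the small cubes contained in $Q$ gives the upper bound in (7). Applying (S) in $K$ to $Q$ and the small cubes disjoint from $Q$ gives the lower bound. In both cases the error vanishes with the mesh.

Finally, let $\xi=\theta\xi_1+(1-\theta)\xi_2$ with $\xi_1-\xi_2=c\otimes\nu$. Approximate $\xi x$ uniformly on $Q_\nu$ by laminates with gradients $\xi_1,\xi_2$ in proportions $\theta,1-\theta$. Applying (T), then (S) and (7) to the layers, proves rank-one convexity. ∎

In particular, the limit defining $f_{\rm hom}^\infty$ exists on rank-one matrices.

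**Proposition 7.** *Let $n$ be measurable in $\omega$, stationary under integer translations of $(w,Q)$, and satisfy (S) and (T) with $\beta'=0$. There is an invariant continuous function $\vartheta[n]$ such that, almost surely, for all $x,\rho,a,b,O$,*
$$\sigma[n](x/\varepsilon,\rho/\varepsilon,a,b,O)\to\vartheta[n](a,b,Oe_N).$$

*Proof.* First fix $a$, $b$ and a rational orthogonal matrix $O$. Choose $\kappa\in\mathbb N$ such that $\kappa O$ has integer entries. By (4), $X(y,t)=\sigma[n](y,t,a,b,O)$ satisfies (6).

If $N=1$, then $X(0,t)$ is nonincreasing by (S), so it converges. If $N\ge2$, let $I\subset\mathbb R^{N-1}$ be an integer box with longest side $\ell_I$, and consider
$$I\mapsto n\Big(u_{(0,1,a,b,O)},\ \kappa O\big(\operatorname{int}I\times(-\ell_I/2,\ell_I/2)\big)\Big).$$
This process is stationary for the action $z\mapsto\tau_{\kappa O(z,0)}$ of $\mathbb Z^{N-1}$. By (S) with $\beta'=0$, it is subadditive and bounded by a multiple of $|I|$. Hence $X(0,2\kappa j)$ converges almost surely as $j\to\infty$. In either case Lemma 5 applies.

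Rational matrices are dense in $O(N)$. We thus have almost sure convergence for a countable dense set of triples $(a',b',O')$. Given any triple $(a,b,O)$, choose one of these within distance $\eta$. Compare, by (4), with concentric cubes of orientation $O'$ and sides $(1\pm C\eta)\rho/\varepsilon$. This shows that the limit exists, is independent of $(x,\rho)$, and is locally Lipschitz in $(a,b,O)$.

Suppose that $Oe_N=O'e_N$. Cover all but an arbitrarily small part of the mid-plane of $OQ_0$ by finitely many disjoint cubes of orientation $O'$, centred on that plane and contained in $OQ_0$. Dilate by $1/\varepsilon$ and use (S). The limit for $O$ is then at most the limit for $O'$, and symmetry gives equality. ∎

## 5. Proofs of Theorems A and C

Fix a Borel map $\nu\mapsto O_\nu\in O(N)$ with $O_\nu e_N=\nu$.

**Proposition 8.** *Fix $\omega$ for which Proposition 6 holds. Let $\varepsilon_k\to0$, and let $\vartheta$ be a Borel function such that, for all $x,a,b,\nu$ and with $p=(x,\rho,a,b,O_\nu)$,*
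$$\liminf_{\rho\to0}\limsup_k\sigma_{\varepsilon_k}(p)\le\vartheta(x,a,b,\nu)\le\limsup_{\rho\to0}\liminf_k\sigma_{\varepsilon_k}(p).\tag{8}$$
*Then $F_{\varepsilon_k}$ $\Gamma$-converges to $F^\vartheta$ for every $\Omega$.*

*Proof.* By coercivity, the lower $\Gamma$-limit is infinite outside $BV(\Omega;M)$. Fix $u\in BV(\Omega;M)$ and put $\mu=\mathcal L^N+|Du|$ on $\Omega$. By (8), $0\le\vartheta\le C_0|a-b|$. The measure $\mathcal E$ given by the three terms of $F^\vartheta(u)$ is therefore of the form $h\mu$ with $h$ bounded.

Fix $\delta\in(0,1)$. We claim that for $\mu$-almost every $x$ there is a box $Q^x$, centred at $0$ and of eccentricity bounded in terms of $\delta$ and $N$, with the following property. Writing $Q_r=x+rQ^x$, each of the inequalities
$$\limsup_km_{\varepsilon_k}(u,Q_r)\le(h(x)+C\delta)\mu(Q_r),\tag{9}$$
$$\liminf_km_{\varepsilon_k}(u,Q_r)\ge(h(x)-C\delta)\mu(Q_r)\tag{10}$$
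holds for arbitrarily small $r$. In (9) we can also require $\mu(\partial Q_r)=0$. The constant $C$ is independent of $x$ and $\delta$.

**Step 1: jump points.** Take $Q^x=O_\nu Q_0$ with $\nu=\nu_u(x)$, and put $p=(x,r,u^+(x),u^-(x),O_\nu)$. At $\mathcal H^{N-1}$-almost every $x\in J_u$, the blow-ups of $u$ converge strictly to the pure jump. Hence
$$\|u-u_p\|_{L^1(\partial Q_r)}=o(r^{N-1}),\qquad r^{1-N}\mu(Q_r)\to|u^+(x)-u^-(x)|.$$
Now (T) and (8) give (9) and (10). By (4), the radii in (9) can be increased slightly to avoid the countably many with $\mu(\partial Q_r)>0$.

**Step 2: affine approximation at the other points.** For $(\mathcal L^N+|D^cu|)$-almost every $x$, put $s=\tilde u(x)$. We find $Q^x$, a sequence of radii $r\to0$ with $\mu(\partial Q_r)=0$, and affine maps $L_r$ such that
$$\sup_{Q_r}|L_r-s|\to0,\qquad\|u-L_r\|_{L^1(\partial Q_r)}\le\delta\mu(Q_r).\tag{11}$$

At $\mathcal L^N$-almost every point, take $Q^x=Q_0$ and $L_r(y)=u_{Q_r}+\nabla u(x)(y-x)$. The boundary norm is at most $C|Du-\nabla u(x)\mathcal L^N|(Q_r)=o(r^N)$.

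At $|D^cu|$-almost every point, $\frac{dDu}{d|Du|}(x)=c\otimes\nu$. Take
$$Q^x=O_\nu\big((-\tfrac12,\tfrac12)^{N-1}\times(-\tfrac q2,\tfrac q2)\big),\qquad q=\frac{\delta}{2^{N+2}N}.$$
Let $D'u$ denote the derivative in the directions orthogonal to $\nu$. By differentiation and the standard density properties of the Cantor part, we may assume that, as $\rho\to0$,
$$\frac{|Du|(Q_\rho)}{\rho^N}\to\infty,\qquad\frac{|Du|(Q_\rho)}{\rho^{N-1}}\to0,\qquad\frac{|D'u|(Q_\rho)}{|Du|(Q_\rho)}\to0.$$
The first limit gives arbitrarily small $\rho$ with $|Du|(Q_{2\rho})\le2^N|Du|(Q_\rho)$. For such $\rho$, let $\bar u$ be the average of $u$ over the cross-sections of $Q_{2\rho}$ normal to $\nu$. Then
$$\|u-\bar u\|_{L^1(Q_{2\rho})}\le C\rho|D'u|(Q_{2\rho}),\qquad\operatorname{osc}\bar u\le(2\rho)^{1-N}|Du|(Q_{2\rho}).$$
In particular $\bar u\to s$ uniformly. By Fubini's theorem, there is $r\in(\rho,2\rho)$ with $\mu(\partial Q_r)=0$ and
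$$\|u-\bar u\|_{L^1(\partial Q_r)}\le Cq^{-1}|D'u|(Q_{2\rho}).$$

Let $L_r$ be the affine function of $y\cdot\nu$ that agrees with $\bar u$ on the two faces of $Q_r$ normal to $\nu$. The other faces have total area at most $2Nqr^{N-1}$, and on them $|\bar u-L_r|\le\operatorname{osc}\bar u$. Therefore
$$\|u-L_r\|_{L^1(\partial Q_r)}\le(2Nq+o(1))|Du|(Q_{2\rho})\le(\delta/2+o(1))|Du|(Q_r).$$
This proves (11).

**Step 3: the claim at these points.** Use the chart of Section 3 at $s$, and put $\ell_r=\pi\circ L_r$. By (5) and (11),
$$\|u-\phi\circ\ell_r\|_{L^1(\partial Q_r)}\le4\delta\mu(Q_r).$$
By the Gauss–Green formula and (11),
$$\big||Q_r|\nabla L_r-Du(Q_r)\big|\le\delta\mu(Q_r).$$
In particular $|Q_r|+|D\ell_r|(Q_r)\le2\mu(Q_r)$. Apply in turn (T), Lemma 4, (7), and the Lipschitz bound for $f_{\rm hom}$. For small $r$ in our sequence this gives
$$\limsup_k\Big|m_{\varepsilon_k}(u,Q_r)-|Q_r|\,f_{\rm hom}\Big(s,\frac{P_sDu(Q_r)}{|Q_r|}\Big)\Big|\le C\delta\mu(Q_r).$$

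The subtracted term, divided by $\mu(Q_r)$, tends to $h(x)$. At Lebesgue-typical points this holds because $Du(Q_r)/|Q_r|\to\nabla u(x)$. At Cantor points it holds because $\mu(Q_r)/|Q_r|\to\infty$ and $Du(Q_r)/\mu(Q_r)\to c\otimes\nu\in T_s^N$. The claim is proved.

**Step 4: upper bound.** By (9), differentiation and Morse's theorem, there are finitely many disjoint boxes $Q_i\Subset\Omega$ of diameter at most $\delta$ such that
$$\mu\Big(\Omega\setminus\bigcup Q_i\Big)\le\delta,\qquad\limsup_km_{\varepsilon_k}(u,Q_i)\le\mathcal E(Q_i)+C\delta\mu(Q_i).$$
Paste almost minimizers on these boxes into $u$, obtaining maps $v_k$. With $G_k$ the functional of Section 2 for the integrand $f(\cdot/\varepsilon_k,\cdot,\cdot)$,
$$\limsup_kG_k(v_k,\Omega)\le F^\vartheta(u)+C\delta(1+\mu(\Omega)).$$
Coercivity and Poincaré's inequality in each $Q_i$ give
$$\limsup_k\|v_k-u\|_{L^1}\le C\delta(1+\mu(\Omega)).$$
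Lemma 2 replaces the $v_k$ by Sobolev maps with the same bounds. A diagonal argument as $\delta\to0$ gives a recovery sequence.

**Step 5: lower bound.** Let $u_k\to u$ with $\liminf_kF_{\varepsilon_k}(u_k)<\infty$. Pass to a subsequence that realizes the lower limit, satisfies $\sum_k\|u_k-u\|_{L^1}<\infty$, and whose energy measures converge weakly-$*$ to a measure $\mathcal E'$.

Let $Q_r\Subset\Omega$. For almost every $r'<r$ we have $u_k\to u$ in $L^1(\partial Q_{r'})$. By (S) and (T),
$$\liminf_km_{\varepsilon_k}(u,Q_r)\le\mathcal E'(\overline{Q_{r'}})+C_0\mu(Q_r\setminus Q_{r'}).$$
Letting $r'\uparrow r$ bounds the left side by $\mathcal E'(Q_r)$. Then (10) and differentiation give $d\mathcal E'/d\mu\ge h-C\delta$. Since $\delta$ is arbitrary,
$$\liminf_kF_{\varepsilon_k}(u_k)\ge\mathcal E'(\Omega)\ge F^\vartheta(u).\qquad∎$$

**Proof of Theorem A.** Proposition 7 applies to $n=m[f^\infty]$ and shows that (2) exists. Let $\sigma^\infty_\varepsilon$ be defined like $\sigma_\varepsilon$, with $f^\infty$ in place of $f$. By one-homogeneity,
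$$\sigma_\varepsilon^\infty(p)=\sigma[n](x/\varepsilon,\rho/\varepsilon,a,b,O)\to\vartheta_{\rm hom}(a,b,Oe_N).$$
In both problems it suffices to use competitors with $\int|\nabla v|\le C(\rho+|a-b|)\rho^{N-1}$. Hence (R) and the additive ergodic theorem give, almost surely, for all $p$ and all rational $\delta>0$,
$$\limsup_{\varepsilon\to0}|\sigma_\varepsilon(p)-\sigma^\infty_\varepsilon(p)|\le C\delta(\rho+|a-b|)+\rho\bar R_\delta.$$
Let $\rho\to0$ and then $\delta\to0$. This proves (8) with $\vartheta=\vartheta_{\rm hom}$ for every sequence $\varepsilon_k\to0$. The densities are invariant, hence deterministic in the ergodic case. ∎

**Proof of Theorem C.** Choose a subsequence along which $\sigma_{\varepsilon_k}(p')$ converges for every $p'$ in a countable dense set $D$ of parameters. Put
$$\sigma^*(p)=\limsup_{D\ni p'\to p}\ \lim_k\sigma_{\varepsilon_k}(p').$$
This function is upper semicontinuous. Let $p_\theta$ be $p$ with $\rho$ replaced by $\theta\rho$. For $\theta<1$ close to $1$ and $\rho\le1$, inequality (4) gives
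$$\limsup_k\sigma_{\varepsilon_k}(p)\le\sigma^*(p_\theta)+C_{a,b}(1-\theta),$$
$$\sigma^*(p)\le\liminf_k\sigma_{\varepsilon_k}(p_\theta)+C_{a,b}(1-\theta).$$
Letting $\rho\to0$ and then $\theta\uparrow1$, we see that the Borel function
$$\vartheta(x,a,b,\nu)=\limsup_{j\to\infty}\sigma^*(x,1/j,a,b,O_\nu)$$
satisfies (8). ∎

## 6. Proof of Theorem B

For $0<\lambda\le1$, put $f^\lambda(y,s,\xi)=\lambda f(y,s,\xi/\lambda)$ and $n_\lambda=m[f^\lambda]$. A change of variables gives
$$n_\lambda(w,Q)=\lambda^{1-N}m_\lambda(w(\cdot/\lambda),\lambda Q).$$
By convexity and the bound $f(y,s,0)\le\beta$, the quantity $f^\lambda-\beta\lambda$ increases as $\lambda\downarrow0$. Hence
$$n_\lambda(w,Q)-\beta\lambda|Q|\ \uparrow\ n_0(w,Q)\tag{12}$$
for some finite $n_0$. In the same way the frozen infima $n_\lambda^s$ converge to a limit $n^s_0$.

Since $f^\lambda\le\beta(\lambda+|\xi|)$, the function $n_0$ satisfies (S) and (T) with $\beta'=0$. It is also periodic. Proposition 7 shows that (3) exists and equals $\vartheta[n_0]$.

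To verify (8), we must let $\lambda\to0$ on cubes whose side grows like $\rho/\lambda$. The next lemma supplies the uniformity needed for this.

**Lemma 9.** *Let $Y$ be a unit cube, and let $Y_\theta$ be the concentric cube of side $\theta\in(0,1)$. For each $\delta>0$ there is $K\ge1$ such that, for all $\lambda\le1/K$ and all $v\in W^{1,1}(Y;M)$,*
$$n_0(v,Y)\le\int_Yf^\lambda(y,v,\nabla v)+\delta\int_Y|\nabla v|+C_0\int_{Y\setminus Y_\theta}|\nabla v|+K\lambda.$$

*Proof.* Suppose that the inequality fails for $K=k$, with $\lambda_k\le1/k$ and $v_k$. Put $e_k=\int_Y|\nabla v_k|$.

By (S), $n_0(v_k,Y)\le C_0e_k$, so $\lambda_k/e_k\to0$. Comparing with a constant map by (T) gives $n_0(v_k,Y)\le2NC_0\operatorname{diam}M$, so $e_k$ is bounded. By (S) again,
$$n_0(v_k,Y_r)-n_{\lambda_k}(v_k,Y_r)>\delta e_k\qquad\text{for all }r\in(\theta,1).\tag{13}$$

Let $c_k$ be the mean of $v_k$. Along a subsequence, $c_k\to s$, $e_k\to e$, and $z_k=(v_k-c_k)/e_k$ converges in $L^1$ to some $z\in BV$. After a further extraction, fix $r\in(\theta,1)$ such that $z_k\to z$ in $L^1(\partial Y_r)$.

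If $e>0$, then by (T) and (12) both terms on the left of (13) tend to $n_0(s+ez,Y_r)$. This is a contradiction.

If $e=0$, then $s\in M$. Given $\eta>0$, choose a bounded truncation $\hat z$ of $z$ with $\|z-\hat z\|_{L^1(\partial Y_r)}\le\eta$. In the chart at $s$, put $\ell_k=\pi(c_k+e_k\hat z)$. Then $\|\ell_k\|_\infty\to0$, and (5) gives
$$\|v_k-\phi\circ\ell_k\|_{L^1(\partial Y_r)}\le(4\eta+o(1))e_k.$$
Apply Lemma 4 with $\varepsilon=\lambda$ on the box $\lambda Y_r$, and rescale. Uniformly for $0<\lambda\le\lambda_k$,
$$\begin{aligned}n_\lambda(\phi\circ\ell_k,Y_r)&=n^s_\lambda(\ell_k,Y_r)+o(e_k)\\&=e_k\,n^s_{\lambda/e_k}(P_s\hat z,Y_r)+o(e_k)\\&=e_k\,n_0^s(P_s\hat z,Y_r)+o(e_k).\end{aligned}$$
Use this once with $\lambda=\lambda_k$ and once with $\lambda\downarrow0$. By (T), the left side of (13) is at most $(8C_0\eta+o(1))e_k$. For small $\eta$ this is again a contradiction. ∎

Fix $p=(x,\rho,a,b,O)$ with $\rho\le1$, and put $t=\rho/\varepsilon$. Let $Q$ and $w$ be the cube and the jump function with parameters $(x/\varepsilon,t,a,b,O)$. Then $\sigma_\varepsilon(p)=t^{1-N}n_\varepsilon(w,Q)$. By (12) and Proposition 7,
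$$\limsup_{\varepsilon\to0}\sigma_\varepsilon(p)\le\vartheta_0(a,b,Oe_N)+\beta\rho.\tag{14}$$

For the reverse bound, choose a Sobolev competitor $v$ whose energy is within $\rho t^{N-1}$ of $n_\varepsilon(w,Q)$. Let $Q^+$ be the concentric cube of side $t+2\sqrt N$. Extend $v$ to $Q^+$ by applying Lemma 1 to $w$ on $Q^+\setminus\overline Q$. Then $v\in W^{1,1}(Q^+;M)$ has trace $w$, and
$$\int_{Q^+}|\nabla v|\le Ct^{N-1},\qquad\int_{Q^+\setminus Q}f^\varepsilon(y,v,\nabla v)=o(t^{N-1}).$$

Fix $J\ge2$ and put $\theta=1-1/J$. Consider the $J$ unit grids obtained by shifting the standard one by $(j/J)(1,\dots,1)$, for $0\le j<J$. Almost every point lies in a boundary layer $Y\setminus Y_\theta$ for at most $N$ of these grids. So for one grid, the layers carry at most the fraction $N/J$ of $\int_{Q^+}|\nabla v|$.

Apply (S) in $Q^+$ to the cells of this grid that meet $Q$, and apply Lemma 9 with $\lambda=\varepsilon$ to each cell. By periodicity, a single constant $K=K(\delta,J)$ serves for all cells of all $J$ grids. For small $\varepsilon$ we obtain
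$$t^{1-N}n_0(w,Q^+)\le\sigma_\varepsilon(p)+C(\delta+1/J)+(K+1)\rho+o(1).$$
The left side tends to $\vartheta_0(a,b,Oe_N)$. Let $\varepsilon\to0$, then $\rho\to0$, and finally $\delta\to0$ and $J\to\infty$. Together with (14), this proves (8) with $\vartheta=\vartheta_0$ for every sequence. Proposition 8 gives Theorem B. ∎

**Remark 10.** Let $r(t)=1/\operatorname{dist}(t,\mathbb Z)$, with $r=0$ on $\mathbb Z$, and let
$$f(y,\xi)=|\xi|+(|\xi|-r(y_1))_+.$$
This integrand is periodic and convex, with $f^\infty=2|\xi|$. By slicing, (2) is at least $2d_M(a,b)$, where $d_M$ is the geodesic distance.

However, $\int_0^\varepsilon r(x_1/\varepsilon)\,dx_1=\infty$. A map depending only on $x_1$ can therefore traverse a geodesic within $0<x_1<\varepsilon$, at speed at most $r(x_1/\varepsilon)$. Its cost per unit area is $d_M(a,b)$. Thus (2) gives the wrong density for $\nu=e_1$ and $a\ne b$.

## 7. A periodic counterexample: Theorem D(1)

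Let $\Phi(y)=(y_1,y_2,\sqrt{1-|y|^2})$, $S=(-\frac14,\frac14)^2$ and $S'=(-\frac18,\frac18)^2$. Let $B\subset[0,\infty)$ be a closed countable set containing $0$. Define $g_B$, periodic in $y$, by setting for $y\in[-\frac12,\frac12)^2$
$$g_B(y,\xi)=\begin{cases}\min_{\lambda\in B}|\xi-\lambda\nabla\Phi(y)|,&y\in S,\\ |\xi^{(2)}|,&|y_2|\ge\frac14,\\0,&\text{otherwise.}\end{cases}$$
Here $\xi^{(2)}$ is the second row of $\xi\in\mathbb R^{3\times2}$. The function $g_B$ is $1$-Lipschitz in $\xi$, and
$$0\le g_B\le|\xi|,\qquad\varepsilon g_B(y,\xi/\varepsilon)=g_{\varepsilon B}(y,\xi).$$

**Lemma 11.** *There are absolute constants $K,C$ such that, if $B\cap(1/K,K)=\emptyset$, every $u\in W^{1,1}(S;\mathbb S^2)$ satisfies*
$$\int_{S'}|\nabla u|+\int_S\Delta\,|\nabla u|\le C\int_Sg_B(y,\nabla u),\qquad\Delta(y):=\min_\pm|u(y)\pm\Phi(y)|.$$

*Proof.* Write $\nabla u=\lambda\nabla\Phi+E$, with $\lambda(y)\in B$ measurable and $|E|=g_B(y,\nabla u)$. Put $e=\int_S|E|$.

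The matrix $\nabla\Phi$ has range $\Phi^\perp$ and singular values at least $1$. Hence $|u^T\nabla\Phi|\ge\Delta/\sqrt2$. Since $u^T\nabla u=0$, we get
$$\lambda\Delta\le\sqrt2\,|E|.\tag{15}$$
As $|\nabla u|\le C\lambda+|E|$, this bounds the second integral.

Identify $\mathbb R^2$ with $\mathbb C$, and put $v=u_1+iu_2$. Then $|\partial v-\lambda|+|\bar\partial v|\le C|E|$. Let $w$ be the Cauchy transform of $\mathbf 1_S\bar\partial v$. The function $H=v-w$ is holomorphic in $S$, and
$$\|w\|_{L^1(S)}\le Ce,\qquad|\{y\in S:|\partial w|>t\}|\le Ce/t.$$
The second estimate is the weak type $(1,1)$ inequality for the Beurling transform [St, Chapter II]. To justify it, apply that inequality to mollifications, whose derivatives converge almost everywhere in $S$ because $w=v-H\in W^{1,1}_{\rm loc}(S)$.

Let $S''=(-\frac3{16},\frac3{16})^2$, and let $\varrho$ be a radial mollifier of radius $1/32$. On $S''$, the mean value property gives
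$$\operatorname{Im}H'=\varrho*\operatorname{Im}\partial v-\operatorname{Im}(\partial\varrho*w).$$
Since $\lambda$ is real, $\operatorname{Im}H'$ and its gradient are bounded there by $Ce$. By the Cauchy–Riemann equations, $|H'-\ell|\le Ce$ on $S''$, where $\ell=\operatorname{Re}H'(0)$.

Now use the decomposition $\lambda-\ell=(\lambda-\partial v)+(H'-\ell)+\partial w$. With $c=H(0)$, we obtain
$$\int_{S'}\lambda\le C(\ell_++e),\qquad|\{|\lambda-\ell|>t\}\cap S'|\le\frac{Ce}t,\qquad\|v-c-\ell y\|_{L^1(S')}\le Ce.\tag{16}$$
For the first estimate, test the decomposition with a nonnegative cutoff supported in $S''$ and equal to $1$ on $S'$, and use $\lambda\ge0$.

It remains to exclude $\ell>Ae$, for a large absolute constant $A$. Suppose that $\ell>Ae$. Comparing $y$ with $-y$ in the last estimate of (16), and using $|v|\le1$, gives $\ell\le C_2$ with $C_2$ absolute.

By the middle estimate, $\ell/2\le\lambda\le3\ell/2$ on $S'$ outside a set of measure at most $C/A$. If $K>3C_2/2$, the gap in $B$ forces these values of $\lambda$ to be at most $1/K$. Hence $\ell\le2/K$, and so $\|v-c\|_{L^1(S')}\le C/K$.

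On the other hand, (15) on the same set, and $\Delta\le2$ on its complement, give $\int_{S'}\Delta\le C/A$. Since $\Delta\ge\big||v|-|y|\big|$, we conclude that
$$\int_{S'}\big||y|-|c|\big|\,dy\le C/A+C/K.$$
The left side has a positive lower bound independent of $c$. This is impossible for large $A$ and $K$. ∎

Now put $T_k=4^{k^2}$, $B=\{0\}\cup\{T_k:k\ge1\}$, and
$$f(y,\xi)=|\xi|+\Lambda g_B(y,\xi).$$
This integrand satisfies (H1)–(H3). Let $u_*$ equal $\Phi(0,\frac14)$ for $x_2>0$ and $\Phi(0,-\frac14)$ for $x_2<0$. Write $[t]_c=\max\{-c,\min\{t,c\}\}$.

**Cheap scales.** Let $\psi$ be the $1$-periodic function equal to $t$ on $[-\frac14,\frac14]$ and to $\frac12-t$ on $[\frac14,\frac34]$. Define the Lipschitz map
$$U(y)=\Phi\big(\psi(y_1)\min\{1,(2-4|y_2|)_+\},\ [y_2]_{1/4}\big).$$
On the squares $S+(j,0)$, $j\in\mathbb Z$, it is a translate of $\Phi$. On all other integer translates of $S$ it is constant. Its second component has zero gradient where $|y_2|>\frac14$.

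For $\varepsilon_k=1/T_k$ and $u_k=U(\cdot/\varepsilon_k)$, it follows that $g_B(x/\varepsilon_k,\nabla u_k)=0$ almost everywhere. Also $u_k=u_*$ for $|x_2|\ge\varepsilon_k/2$. Therefore
$$u_k\to u_*,\qquad F_{\varepsilon_k}(u_k)\le\|\nabla U\|_\infty.\tag{17}$$

**Expensive scales.** Let $\varepsilon=\varepsilon_k'=(T_kT_{k+1})^{-1/2}$. For large $k$, Lemma 11 applies to the set $\varepsilon B$. For every $v\in W^{1,1}(Q_0;\mathbb S^2)$ we then have
$$\int_{Q_0\cap\{|y_1|<1/8\}}\big|\partial_2[v_2]_{1/16}\big|\le C\int_{Q_0}g_{\varepsilon B}(y,\nabla v).$$
On $S'$ this is the first bound of the lemma. Where $|y_2|\ge\frac14$ it follows from the definition of $g_{\varepsilon B}$. Where $\frac18\le|y_2|<\frac14$, the condition $|v_2|<\frac1{16}$ implies $\Delta\ge\frac1{16}$, so the second bound of the lemma applies.

Rescale, and sum over the cells that meet $(-\frac14,\frac14)^2$. With $I_\varepsilon=\{|x_1|<\frac14:\operatorname{dist}(x_1/\varepsilon,\mathbb Z)<\frac18\}$, every $u\in W^{1,1}(\Omega;\mathbb S^2)$ satisfies
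$$F_\varepsilon(u)\ge\frac\Lambda C\int_{I_\varepsilon}\int_{-1/4}^{1/4}\big|\partial_2[u_2]_{1/16}\big|\,dx_2\,dx_1\ge\frac\Lambda C\Big(\frac{|I_\varepsilon|}8-4\|u-u_*\|_{L^1}\Big).$$
The last step bounds the variation on each vertical segment from below by the difference of the means over its two halves.

Since $|I_\varepsilon|\to\frac18$, the lower $\Gamma$-limit at $u_*$ along $\varepsilon_k'$ is at least $\Lambda/(64C)$. For large $\Lambda$ this exceeds the bound in (17). Hence $F_\varepsilon$ does not $\Gamma$-converge. ∎

## 8. A random convex counterexample: Theorem D(2)

For $0\le y_2\le1$ let
$$U(y)=(\sin\pi y_2\cos2\pi y_1,\ \sin\pi y_2\sin2\pi y_1,\ -\cos\pi y_2).$$
Extend $U$ by the south pole for $y_2<0$ and by the north pole for $y_2>1$. Put $U^\#(y)=U(y_1,y_2-\lfloor y_2\rfloor)$ and $W(y,s)=|s-U^\#(y)|$.

Let $(R_j)_{j\in\mathbb Z}$ be independent, with $\mathbb P(R_j>t)=1/t$ for $t\ge1$. Define
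$$f(\omega,y,s,\xi)=|\xi|+\Lambda\Big(W(y,s)|\xi|+\big(|\xi|-R_{\lfloor y_2\rfloor}\big)_+\Big).$$
This integrand satisfies (A1)–(A3) for the ergodic shift action. It is convex in $\xi$, and $|f-f^\infty|\le\Lambda R_{\lfloor y_2\rfloor}$. Let $u_*$ be the north pole for $x_2>0$ and the south pole for $x_2<0$.

**Cheap scales.** By the Borel–Cantelli lemma, almost surely there are $j_k\to\infty$ with $R_{j_k}/j_k\to\infty$. Put
$$C_3=\|\nabla U\|_\infty,\qquad\varepsilon_k=C_3/R_{j_k},\qquad u_k(x)=U\big(x/\varepsilon_k-(0,j_k)\big).$$
Then $u_k\to u_*$, because $\varepsilon_kj_k\to0$. Both terms multiplied by $\Lambda$ vanish on $u_k$. Hence $F_{\varepsilon_k}(u_k)\le C_3$.

For the lower bound, put $Y=(-1,1)^2$ and $\chi(s)=[s_3]_{1/2}$.

**Lemma 12.** *For every $\delta>0$ there is $K\ge1$ such that every $v\in W^{1,1}(Y;\mathbb S^2)$ satisfies*
$$\|\chi(v)-(\chi(v))_Y\|_{L^1(Y)}\le\delta\int_Y|\nabla v|+K\int_Y\Big(W(y,v)|\nabla v|+(|\nabla v|-1/K)_+\Big).$$

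*Proof.* Suppose that $v_k$ violates this with $K=k$, and put $e_k=\int_Y|\nabla v_k|>0$. The left side is at most $\min\{4,Ce_k\}$. It follows that $e_k\to0$ and $\int W(y,v_k)|\nabla v_k|=o(e_k)$.

Along a subsequence, the means of $v_k$ tend to some $s\in\mathbb S^2$, and
$$\big(\chi(v_k)-(\chi(v_k))_Y\big)/e_k\to h\quad\text{in }L^1.$$
The limit $h\in BV(Y)$ has mean zero, and $\|h\|_{L^1}\ge\delta$.

For $r>0$, choose a bounded Lipschitz function $\chi_r$ that equals $\chi$ on $B(s,r)$ and is constant outside $B(s,2r)$. The planar Sobolev–Poincaré inequality gives $|\{|v_k-s|\ge r\}|=O(e_k^2)$. Hence $\big(\chi_r(v_k)-(\chi(v_k))_Y\big)/e_k\to h$ as well.

If $s$ is a pole, we may take $\chi_r$ constant for small $r$. Then $h$ is constant, a contradiction.

Otherwise, let $A_r$ be the interior of $\{y\in Y:|U^\#(y)-s|>3r\}$. On $A_r$, we have $W(y,v_k)\ge r$ almost everywhere that $\nabla(\chi_r(v_k))\neq0$. Thus
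$$|Dh|(A_r)\le\liminf_k\frac{\operatorname{Lip}\chi_r}{re_k}\int_YW(y,v_k)|\nabla v_k|=0.$$
As $r\to0$, the sets $A_r$ exhaust $Y$ up to finitely many points. In the plane $Dh$ does not charge points. So $h$ is constant, again a contradiction. ∎

**Expensive scales.** Fix $\delta>0$, and take $K$ from Lemma 12. The events $\{\max_{|j|\le n}R_j\le n/K\}$ have probability $(1-K/n)^{2n+1}\to e^{-2K}$. The event that infinitely many of them occur thus has positive probability. It is a tail event, so it has probability one. Let $\varepsilon=1/n$ run through the corresponding values of $n$.

Suppose that $u_\varepsilon\to u_*$ with bounded energy along a subsequence of these scales. Choose $\zeta\in C_c^\infty(Y)$ whose integer translates form a partition of unity. Choose $\psi\in C_c^\infty(\Omega)$ with $\int\psi(x_1,0)\,dx_1=1$. The functions
$$\psi_\varepsilon(x)=\sum_{z\in\mathbb Z^2}\psi(\varepsilon z)\,\zeta(x/\varepsilon-z)$$
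converge uniformly to $\psi$. Since $\chi(u_\varepsilon)\to\chi(u_*)$ weakly-$*$ in $BV$,
$$\int_\Omega\psi_\varepsilon\,\partial_2\big(\chi(u_\varepsilon)\big)\,dx\to1.$$

In each summand, integrate by parts, subtract the mean, and apply Lemma 12 to $v(y)=u_\varepsilon(\varepsilon(y+z))$. The cells have bounded overlap, and $R_j\le1/(K\varepsilon)$ on every layer that meets $\Omega$. We obtain
$$1\le C_4\,(\delta+K/\Lambda)\,\liminf F_\varepsilon(u_\varepsilon),$$
where $C_4$ depends only on $\zeta$ and $\psi$.

Choose first $\delta$ and then $\Lambda$ so that $C_4(\delta+K/\Lambda)\le1/(2C_3)$. Almost surely, the lower $\Gamma$-limit at $u_*$ is at least $2C_3$ along the expensive scales, while the upper $\Gamma$-limit is at most $C_3$ along the cheap ones. Hence $F_\varepsilon$ almost surely does not $\Gamma$-converge. ∎
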